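\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{theoA}{Theorem A}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}
\def\R{\mathbb{R}}
\def\s{\mathfrak{s}}
\def\ma{\mathfrak{a}}
\def\na{\nabla}
\def\p{\partial}
\def\lb{\llbracket}
\def\rb{\rrbracket}
\def\les{\lesssim}
\def\RT{\mathrm{RT}}
\def\cK{\mathcal{K}}
\def\cS{\mathcal{S}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cC{\mathcal{C}}
\def\cN{\mathcal{N}}
\def\cE{\mathcal{E}}
\def\sD{\mathsf{D}}
\numberwithin{equation}{section}

\title[Vanishing surface tension at critical regularity]{The vanishing surface tension limit of the Muskat problem at critical regularity}
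\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the one-phase and two-phase Muskat problems for a $d$-dimensional interface, with arbitrary viscosities and with or without rigid boundaries. Flynn and Nguyen justified the limit of vanishing surface tension $\s\to0$ for Rayleigh--Taylor stable data in $H^s$, $s>1+\frac d2$, in norms weaker than $H^s$. We prove that the limit holds in $H^s$ itself, for large data and for all $s\ge1+\frac d2$, the scaling invariant endpoint included. At the endpoint the initial slope is assumed to be bounded, and so is the initial velocity if the viscosities differ. The convergence holds on every compact subinterval of the lifespan of the limit. Its rate is $\s^\theta$ in $H^{s-2\theta}$ for every $\theta\in[0,1]$, and $\s$ in every Sobolev norm at positive times. These exponents are optimal.
\end{abstract}
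\maketitle

\section{Introduction}
Small surface tension is often omitted from models of fluid interfaces, although its coefficient $\s$ multiplies the term of highest order. To justify this one has to construct solutions on a time interval independent of $\s$, and then compare them with the solution for $\s=0$. For stable flows in porous media this was done for smooth interfaces in \cite{Amb,LA}, and for all subcritical Sobolev data by Flynn and Nguyen \cite{FN}.

The linearization at a flat interface, $\p_t\eta+|D|\eta+\s|D|^3\eta=0$, shows what one can hope for. On the frequency $\xi$, the largest difference over time between the semigroups with and without surface tension is comparable to $\min(1,\s|\xi|^2)$. This suggests two statements.
\begin{itemize}
\item[(i)] Solutions converge in the space of the data, down to the regularity dictated by scaling.
\item[(ii)] For $0\le\theta\le1$, the rate $\s^\theta$ costs exactly $2\theta$ derivatives.
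\end{itemize}
We prove both for the nonlinear problem with large data.

\subsection{The Muskat problem}
The interface $\Sigma=\{y=\eta(t,x)\}$, $x\in\R^d$, separates a lower fluid domain $\Omega^-$ from an upper one $\Omega^+$. Their rigid boundaries $\Gamma^\pm$ are either empty or graphs of fixed Lipschitz functions $b^\pm$. The fluids have viscosities $\mu^\pm$ and densities $\rho^->\rho^+$, and they obey Darcy's law
\[
\mu^\pm u^\pm+\na_{x,y}(p^\pm+\rho^\pm gy)=0,\qquad \dv_{x,y}u^\pm=0 .
\]
Write $\lb f\rb=f^--f^+$. The normal velocity vanishes on $\Gamma^\pm$, is continuous across $\Sigma$, and moves $\Sigma$. The pressure jump is $\lb p\rb=\s H(\eta)$, where
\[
H(\eta)=-\dv\Theta(\na\eta),\qquad\Theta(p)=p/\langle p\rangle,\qquad \langle p\rangle=\sqrt{1+|p|^2}.
\]
In the one-phase problem $\mu^+=\rho^+=0$ and all quantities attached to $\Omega^+$ are zero. After rescaling $t$ and $\s$ we may assume that $g\lb\rho\rb=1$ and $\mu^++\mu^-=1$. We take $\s\in[0,1]$.

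For Lipschitz $\eta$ and $f\in H^{1/2}(\R^d)$, let $q^\pm$ be the finite energy solution of
\begin{equation}\label{trans}
\Delta q^\pm=0\ \text{in }\Omega^\pm,\qquad\lb q\rb=f,\quad\lb\mu^{-1}\p_{\mathbf n}q\rb=0\ \text{on }\Sigma,
\end{equation}
with Neumann conditions on $\Gamma^\pm$. Here $\mathbf n=(-\na\eta,1)$, and the flux condition is absent for one phase. Set $L(\eta)f=\p_{\mathbf n}q^-+\p_{\mathbf n}q^+$. The Muskat problem is equivalent to
\begin{equation}\label{evol}
\p_t\eta+L(\eta)\big(\eta+\s H(\eta)\big)=0;
\end{equation}
see \cite{NP,Ng1,FN}. When $f=\eta$, we call $q$ the \emph{gravity potential}. Then $-\na q^\pm/\mu^\pm$ is the fluid velocity for $\s=0$, and the Rayleigh--Taylor function is
\begin{equation}\label{RT}
\RT(\eta)=1-\lb\p_yq\rb=\frac{1-\lb\p_{\mathbf n}q\rb}{\langle\na\eta\rangle^2}=\frac{1-\lb\mu\rb L(\eta)\eta}{\langle\na\eta\rangle^2}.
\end{equation}
For rough $\eta$ the last expression is taken as the definition.

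To leading order, the critical Sobolev index is $s_c=1+\frac d2$ both for $\s=0$ and for $\s>0$. Local well-posedness in $H^s$, $s>s_c$, is due to \cite{NP} for $\s=0$ and to \cite{Ng1} for $\s>0$. Small one-phase data with surface tension give global solutions \cite{DK}. The critical theory is most developed for equal viscosities and no boundaries. There, large data for $\s=0$ are treated in $H^{3/2}(\R)$ \cite{AN1,AN2}, in $\dot H^2\cap W^{1,\infty}(\R^2)$ \cite{AN3} and in $C^1$ \cite{CNX}, and critical data for fixed $\s>0$ are treated in \cite{CHN1}. With a viscosity jump and $\s=0$, small data in $\dot B^1_{\infty,1}$ are covered by \cite{Ng2}, and Abels, Matioc and Walker \cite{AMW} recently reached large data in $B^{1+1/p}_{p,1}(\R)$ for $d=1$. For fixed $\s>0$, Chen, Hu and Nguyen \cite{CHN2} treat the general two-phase setting in a logarithmically subcritical class. To our knowledge, the best result on the limit $\s\to0$ for rough data is still the following.

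\begin{theoA}[{\cite[Theorem 1.1 and Proposition 5.1]{FN}}]
Let $s>s_c$, $\|\eta_0\|_{H^s}\le R$, $\RT(\eta_0)\ge2\ma>0$ and $\dist(\eta_0,\Gamma^\pm)\ge2h>0$. There is $T=T(s,R,\ma,h)>0$ such that, for each $\s\in[0,1]$, \eqref{evol} has a solution $\eta^\s$ on $[0,T]$ with datum $\eta_0$. It is bounded in $H^s$ in terms of $(s,R,\ma,h)$, is continuous in $H^{s'}$ for $s'<s$, and satisfies $\RT>\ma$ and $\dist(\eta^\s,\Gamma^\pm)>h$. Moreover $\eta^\s-\eta^0$ is $O(\sqrt\s)$ in $L^\infty_tH^{s-1}\cap L^2_tH^{s-1/2}$ and, if $s\ge2$, it is $O(\s)$ in $L^\infty_tH^{s-2}\cap L^2_tH^{s-3/2}$.
\end{theoA}

We shall use only the existence part of Theorem A, and only for smooth data.

\subsection{Main results}
We call $\eta\in H^{s_c}\cap W^{1,\infty}$ \emph{admissible} if
\begin{itemize}
\item[(a)] $\dist(\eta,\Gamma^\pm)>0$ and $\operatorname{ess\,inf}\RT(\eta)>0$;
\item[(b)] in case $\mu^+\ne\mu^-$, the gradient of the gravity potential is bounded on $\{0<|y-\eta(x)|<\delta\}$ for some $\delta>0$.
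\end{itemize}
Condition (b) makes \eqref{RT} a bounded function. It holds automatically if $\eta\in B^{s_c}_{2,1}$ (Lemma \ref{lem:besov}). Thus, for $s>s_c$, admissibility is exactly the hypothesis of Theorem A. Set
\[
Z^\sigma_T=C([0,T];H^\sigma)\cap L^2([0,T];H^{\sigma+1/2}).
\]
A \emph{stable solution} on $[0,T]$ is a solution $\eta\in Z^{s_c}_T$ of \eqref{evol} such that $\sqrt\s\,\eta\in L^2([0,T];H^{s_c+3/2})$ and $\eta(t)$ is admissible with bounds uniform in $t$.

\begin{theo}\label{theo:main}
Consider the one-phase or the two-phase problem. Let $d\ge1$ and $s\ge1+\frac d2$, and let $\eta_0\in H^s(\R^d)$ be admissible.

(i) There is $T_0>0$ such that, for each $\s\in[0,1]$, there is a unique stable solution $\eta^\s$ on $[0,T_0]$ with datum $\eta_0$. It belongs to $H^\infty$ for $t>0$. Let $T^*\le\infty$ be the lifespan of $\eta^0$ as a stable solution, and let $0<T<T^*$. There is $\s_T>0$, equal to $1$ if $T\le T_0$, such that for $\s\le\s_T$ the solution $\eta^\s$ exists on $[0,T]$ and
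\begin{equation}\label{main:bound}
\|\eta^\s\|_{Z^s_T}+\sqrt\s\,\|\eta^\s\|_{L^2([0,T];H^{s+3/2})}\le C.
\end{equation}

(ii) For $\s\le\s_T$ and $0\le\theta\le1$,
\begin{equation}\label{main:rate}
\|\eta^\s-\eta^0\|_{Z^{s-2\theta}_T}\le C\s^\theta .
\end{equation}
If $\theta<1$, the left side is $o(\s^\theta)$ as $\s\to0$. In particular $\eta^\s\to\eta^0$ in $Z^s_T$.

(iii) For $\s\le\s_T$, $0<t_0<T$ and every $k$,
\[
\sup_{t_0\le t\le T}\|\eta^\s(t)-\eta^0(t)\|_{H^k}\le C_{k,t_0}\,\s .
\]

The constants are independent of $\s$. If $s>s_c$, then $T_0$ and the constants for $T=T_0$ depend on $\eta_0$ only through the quantities $R,\ma,h$ of Theorem A.
\end{theo}

The exponents are optimal for each individual datum.

\begin{theo}\label{theo:sharp}
In the setting of Theorem \ref{theo:main}, let $\sigma\in\R$ and $e(\s)=\|\eta^\s-\eta^0\|_{L^\infty([0,T];H^\sigma)}$.

(i) If $\eta_0\ne0$, then $\liminf_{\s\to0}e(\s)/\s>0$.

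(ii) If $e(\s)=O(\s^\theta)$ for some $\theta\in[0,1]$, then $\eta_0\in H^{s'}$ for all $s'<\sigma+2\theta$.
\end{theo}

\begin{rema}
The two rates in Theorem A are the cases $\theta=\frac12$ and $\theta=1$ of \eqref{main:rate}. Already for $s>s_c$, Theorem \ref{theo:main} removes the restriction $s\ge2$ and gives the convergence in $H^s$, which was left open in \cite{FN}.
\end{rema}

\begin{rema}
If $\mu^+=\mu^-$, then $\RT(\eta)=\langle\na\eta\rangle^{-2}$, so a positive lower bound on $\RT$ is the same as a bound on the slope. In this case the endpoint result has no hypothesis beyond those of Theorem A. It covers every datum in $H^{s_c}\cap W^{1,\infty}$ separated from $\Gamma^\pm$, even if its velocity is unbounded. When $\mu^+\ne\mu^-$ and $s=s_c$, we do not know whether (b) can be dropped. At $s=s_c$ the time $T_0$ that we obtain depends on the profile of $\eta_0$, as in \cite{AN1}.
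\end{rema}

There are two obstacles at the endpoint. First, the remainders in the paralinearization of $L(\eta)$ gain no derivatives. We show that they gain a factor tending to zero at high frequency, which the dissipation absorbs. Second, the $H^{s_c}$ norm controls neither the slope nor $\RT(\eta)$, and there is no maximum principle for $\s>0$. We recover these bounds by comparing $\eta^\s(t)$ with the mollification of $\eta_0$ at the scale $t+(\s t)^{1/3}$, up to transport. Separately, the restriction $s\ge2$ is removed by a duality argument, which extends the elliptic estimates below the energy level.

Several tools are borrowed. The good unknown is Alinhac's \cite{Ali}, used as in \cite{AM,NP,FN}. Frequency envelopes are due to Tao \cite{Tao}; see also \cite{IT}. Exploiting the decay of the high frequency tail of a critical Muskat datum goes back to \cite{AN1}, and coefficients are frozen at the local slope in \cite{CNX,CHN2}.

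Section \ref{sec:prelim} contains the elliptic estimates, and Section \ref{sec:para} the paralinearization. Estimates uniform in $\s$ are derived in Section \ref{sec:apriori}, and the Rayleigh--Taylor condition is studied in Section \ref{sec:RT}. The two theorems are proved in Sections \ref{sec:proof} and \ref{sec:sharp}. Appendix \ref{app} contains the paradifferential lemmas.

\section{Preliminaries}\label{sec:prelim}
\subsection{Function spaces}
Fix a smooth radial $\varphi$ with $0\le\varphi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $S_j=\varphi(2^{-j}D_x)$, $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$. Bony's decomposition is written
\[
au=T_au+T_ua+\Pi(a,u),\qquad T_au=\sum_{j\ge3}S_{j-3}a\,\Delta_ju .
\]
These operators act in $x$ only. We write $\|\cdot\|$ for the $L^2$ norm, taken over $\R^d$ for functions of $x$ and over the strip $\cS$ of Section \ref{sec:flat} for functions of $(x,z)$.

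A \emph{weight} is a positive sequence $m=(m_j)_{j\ge0}$. It has \emph{type} $I$, for an open interval $I$, if $\log_2(m_{j+1}/m_j)$ stays in a compact subinterval of $I$. Constants depend on $m$ only through this subinterval. Set
\[
\|u\|_{m,\sigma}=\sum_jm_j2^{j\sigma}\|\Delta_ju\|,\qquad\|u\|_m=\|u\|_{m,0},\qquad\|u\|_\sigma=\sum_j2^{j\sigma}\|\Delta_ju\|.
\]
The last norm is that of $B^\sigma_{2,1}$. To estimate a single block we use the \emph{tent} of exponent $\sigma$ and vertex $j$, which is the weight $m_k=2^{k\sigma-|k-j|/4}$.

\subsection{Little-o notation}
The symbol $o_j$ denotes a positive sequence tending to zero. It may change from line to line, and it has the same uniformity as the constants. We put $\|u\|^o_{m,\sigma}=\sum_jo_jm_j2^{j\sigma}\|\Delta_ju\|$, and likewise for the other two norms. Two rules will be used throughout.

First, for any $\gamma>0$ we can replace $o_j$ by the larger null sequence $\sup_k2^{-\gamma(j-k)_+}o_k$, whose successive ratios lie in $[2^{-\gamma},1]$. For small $\gamma$ the weight $(o_jm_j)$ then has the same type as $m$. Hence an estimate valid for all weights of a given type remains valid with the superscript $o$ on both sides.

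Second, for every $\delta>0$ there is $J$ such that
\begin{equation}\label{absorb}
\|u\|^o_m\le\delta\|u\|_m+C_\delta m_0\sum_{j\le J}\|\Delta_ju\|.
\end{equation}
Suppose that $u\in L^2$ and that an inequality $\|u\|_m\le\|u\|_m^o+\cdots$ holds for all weights of type $(-\frac d2,\infty)$. Then $\|u\|^o_m$ can be absorbed without knowing that it is finite. Indeed, one replaces $m_j$ by $\min(m_j,m_n2^{-(j-n)/4})$ for $j>n$, absorbs, and lets $n\to\infty$.

Given $s\ge s_c$, a function $a(x)$ is called \emph{slow} if, after subtraction of a bounded constant,
\[
\|\Delta_ja\|\le o_j2^{-j(s-1)} .
\]
By Bernstein's inequality we then have $\|\Delta_ja\|_{L^\infty}\le o_j$ and $\|\na S_ja\|_{L^\infty}\le o_j2^j$. A slow function need not be bounded. Products and compositions of slow functions are estimated in Lemmas \ref{lem:prod} and \ref{lem:comp}.

\subsection{Flattening the domain}\label{sec:flat}
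Fix $s\ge s_c$, $h\in(0,1]$, $K>0$, a null sequence $(\kappa_j)$, and a function $\bar\eta\in L^2$ with compact spectrum such that $\pm(b^\pm-\bar\eta)\ge4h$. We set $b^\pm=\pm\infty$ if $\Gamma^\pm=\emptyset$. Let $\cK_0$ be the set of $\eta$ with
\begin{equation}\label{K0}
\sup_j2^{js_c}\|\Delta_j(\eta-\bar\eta)\|\le c_*h,\qquad\|\na\eta\|_{L^\infty}\le K,\qquad\|\Delta_j\eta\|\le\kappa_j2^{-js},
\end{equation}
where $c_*=c_*(d)$ is small. In the rest of this section $\eta\in\cK_0$, and estimates are uniform over $\cK_0$.

Take $\chi\in C^\infty_c(-1,1)$ equal to $1$ near $0$, and define
\[
Ew=\sum_j\chi(2^jz/h)\Delta_jw,\qquad\zeta=\bar\eta+E(\eta-\bar\eta),\qquad P=(P_x,P_z)=\na\zeta .
\]
For functions of $(x,z)$, $\na$ is the full gradient, taken separately on each side of $z=0$. The extension $Ew$ vanishes for $|z|\ge h$. On the strip $\cS=\{0<|z|<h\}$,
\begin{equation}\label{ext}
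\|\Delta_j\na Ew\|\les2^{j/2}\|\Delta_jw\|,\qquad\|\Delta_j\na^kEw\|_{L^\infty_zL^2_x}\les2^{jk}\|\Delta_jw\|.
\end{equation}
For each $z\neq0$, the sum defining $\p_zEw$ has a bounded number of nonzero terms. So does
\[
\na_xEw=\sum_j\big(\chi(2^jz/h)-\chi(2^{j+1}z/h)\big)S_j\na w.
\]
Hence $P$ is bounded, and $|P_z|,|S_jP_z|\le\frac12$ if $c_*$ is small. Moreover $P(\cdot,z)$ is slow uniformly in $z$, and
\begin{equation}\label{P}
\|P\|_m\les\|\eta\|_{m,1/2}+m_0,\qquad\|\na S_jP\|_{L^\infty}\le o_j2^j,\qquad S_jP|_{z=0}=(S_j\na\eta,0).
\end{equation}
The map $(x,z)\mapsto(x,z+\zeta)$ is bi-Lipschitz from the fixed domain $\cD=\{b^--\bar\eta<z<b^+-\bar\eta\}$ onto the fluid domain, and it sends $\{z=0\}$ to $\Sigma$.

Let $v$ and $U=(V,B)$ be the pullbacks of $q$ and of $(\na_xq,\p_yq)$, where $q$ solves \eqref{trans}. Set
\[
A=A(P)=\begin{pmatrix}(1+P_z)I&-P_x\\-P_x^t&\frac{1+|P_x|^2}{1+P_z}\end{pmatrix},\qquad Q(V,P)=(P_zV,-P_x\cdot V),\qquad\Phi=A\na v .
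\]
Functions of $P$ are extended smoothly beyond $|P_z|\le\frac12$. We have $\dv\Phi=0$ for $z\ne0$, $\Phi_z|_{z=0}=\p_{\mathbf n}q$, and
\begin{equation}\label{alg}
\na v=U+BP,\qquad A(P)(U+BP)=U+Q(V,P).
\end{equation}
The second identity is algebraic and holds for all vectors $U$ and $P$. Since $\na q$ is divergence free and curl free, there is also a smooth function $\mathcal M$ such that
\begin{equation}\label{CR}
\p_zU=\mathcal M(P)\na_xU\qquad(z\ne0).
\end{equation}

\subsection{Elliptic estimates}
We call $(\omega,\Psi)$ a \emph{pair with data} $(f,X)\in H^{1/2}$ if $\na\omega,\Psi\in L^2(\cD)$, $\Psi=A\na\omega$ for $|z|>h$, $\lb\omega\rb=f$, and
\begin{equation}\label{weak}
\int_\cD\mu^{-1}\Psi\cdot\na\psi=-\int_{\R^d}X\cdot\na_x\psi|_{z=0}\qquad\forall\psi\in\dot H^1(\cD).
\end{equation}
For one phase, only $z<0$ is considered, $\psi$ vanishes on $z=0$, and $X$ is omitted. For example, $(v,\Phi)$ is a pair with data $(f,0)$. For a field $X'$ with values in $\R^d$ that is $H^1$ on each side and vanishes for $|z|\geq h$, the field
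\[
\rot X'=(\p_zX',-\dv_xX')
\]
is divergence free. Subtracting it from $\Psi$ adds $\lb X'/\mu\rb$ to $X$.

The $z$-derivative of $(\na_x\omega,\Psi_z)$ consists of $x$-derivatives of $(\p_z\omega,\Psi_x)$. Therefore
\begin{equation}\label{trace}
\|\Delta_j(\na_x\omega,\Psi_z)\|_{L^\infty_zL^2_x}\les2^{j/2}\|\Delta_j(\na\omega,\Psi)\| .
\end{equation}
Here and below, mixed norms are taken over $\cS$. The \emph{defect} of a pair is
\[
D_j=\Delta_j\Psi-A(S_jP)\Delta_j\na\omega,\qquad\sD_m=\sum_jm_j\|D_j\|.
\]
Let $\lambda(p,\xi)=\sqrt{\langle p\rangle^2|\xi|^2-(p\cdot\xi)^2}$, and let $\tilde\varphi\in C^\infty_c(\R^d\setminus0)$ be radial and equal to $1$ near $\{\frac12\le|\xi|\le2\}$. For $j\ge1$, let $\Lambda_j$ be the pseudodifferential operator with symbol $\lambda(S_j\na\eta(x),\xi)\tilde\varphi(2^{-j}\xi)$, and put $\Lambda_0=0$. The $L^2$ operator norms of $\Lambda_j$ and $\Lambda_j\dv$ are $O(2^j)$ and $O(4^j)$.

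\begin{lemm}\label{lem:pair}
Let $(\omega,\Psi)$ be a pair with data $(f,X)$. For $m$ of type $(-\frac d2,\infty)$,
\begin{equation}\label{pair1}
\|\na\omega\|_m\les\sD_m+\|(f,X)\|_{m,1/2}+m_0\big(\|\Delta_0\na\omega\|+\|\na\omega\|_{L^2(\cD\setminus\cS)}\big).
\end{equation}
Moreover, for all $j$,
\begin{equation}\label{pair2}
\big\|\Delta_j(\Psi^-_z+\Psi^+_z)|_{z=0}-\Lambda_j\Delta_jf\big\|\le2^{j/2}\big(C\|D_j\|+o_j\|\Delta_j\na\omega\|\big).
\end{equation}
\end{lemm}
\begin{proof}
Let $\chi_1(z)$ equal $1$ for $|z|\le2h$ and $0$ for $|z|\ge3h$. For $j\ge1$ the function $\psi=\chi_1^2(\Delta_j\omega-1_{z<0}E\Delta_jf)$ has no jump. Testing \eqref{weak} with $\Delta_j\psi$ and using the ellipticity of $A(S_jP)$ gives
\[
\|\chi_1\Delta_j\na\omega\|_{L^2(\cD)}\les\|\chi_1D_j\|_{L^2(\cD)}+2^{j/2}\|\Delta_j(f,X)\|+\|\chi_1'\Delta_j\omega\|_{L^2(\cD)} .
\]
For $h<|z|<4h$ we have $\dv(A\na\omega)=0$, where $A=A(\na\bar\eta,0)$ is smooth. By interior regularity, the last term is $O(2^{-Mj}\|\na\omega\|_{L^2(\cD\setminus\cS)})$ for every $M$. In the same region $A$ is slow for every value of $s$. Lemmas \ref{lem:prod} and \ref{lem:comp} therefore give
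\[
\sum_jm_j\|\chi_1D_j\|_{L^2(\cD\setminus\cS)}\le\sum_jo_jm_j\|\chi_1\Delta_j\na\omega\|_{L^2(\cD\setminus\cS)}.
\]
We sum over $j$ and absorb this term. This proves \eqref{pair1}.

For $j=0$, \eqref{pair2} follows from \eqref{trace}. Let $j\ge1$, fix $x_0$, and put $p=S_j\na\eta(x_0)$ and $A_p=A(p,0)$. Let $k_j$ be the kernel of $\tilde\varphi(2^{-j}D)$. For $z<0$ define
\[
\psi=\exp\Big(z\,\frac{ip\cdot D+\lambda(p,D)}{\langle p\rangle^2}\Big)k_j(x_0-\cdot).
\]
Then $\dv(A_p\na\psi)=0$, $(A_p\na\psi)_z=\lambda(p,D)\psi$, and
\[
2^j|\psi|+|\na\psi|\les2^{j(d+1)}\langle2^j(x-x_0)\rangle^{-d-2}e^{-c2^j|z|}.
\]
Since $\Delta_j\Psi$ is divergence free,
\[
\Delta_j\Psi^-_z(x_0,0)=\int_{z<0}\Big(A_p\na\Delta_j\omega+\big(A(S_jP)-A_p\big)\na\Delta_j\omega+D_j\Big)\cdot\na\big(\chi(z/h)\psi\big).
\]
By Green's formula, the first term contributes $\Lambda_j\Delta_j\omega^-(x_0,0)$, plus terms containing $\chi'$. On the support of $\chi'$ the function $\psi$ is exponentially small in $2^j$. For the second term, \eqref{P} gives $|A(S_jP)-A_p|\le o_j2^j(|x-x_0|+|z|)$. We now apply Young's inequality in $x$ and the Cauchy--Schwarz inequality in $z$. They bound the $L^2(dx_0)$ norm of $\Delta_j\Psi_z^--\Lambda_j\Delta_j\omega^-$ by the right side of \eqref{pair2}. For $z>0$ the same argument applies with $-\lambda$ in place of $\lambda$. Adding the two estimates gives \eqref{pair2}.
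\end{proof}

\begin{lemm}\label{lem:ell}
Let $(\omega,\Psi)$ be a pair with data $(f,X)$, and write $\Psi=A\na\omega+F$.

(i) For $m$ of type $(0,\infty)$,
\begin{equation}\label{tame}
\|(\na\omega,\Psi)\|_m\les\|F\|_m+\|(f,X)\|_{m,1/2}+\|T_{\na\omega}A\|_m .
\end{equation}

(ii) For $m$ of type $(-\frac d2,s-1)$,
\begin{equation}\label{low}
\|(\na\omega,\Psi)\|_m\les\|F\|_m+\|(f,X)\|_{m,1/2},\qquad\sD_m\le\|F\|_m+\|\na\omega\|^o_m .
\end{equation}
\end{lemm}
\begin{proof}
For $m$ of type $(-\frac d2,\infty)$, Lemmas \ref{lem:prod} and \ref{lem:comp} give
\begin{equation}\label{defect}
\sD_m\le\|F\|_m+\|\na\omega\|^o_m+\|T_{\na\omega}A\|_m .
\end{equation}
Insert this in \eqref{pair1} and absorb. The low frequency terms are controlled by the energy estimate $\|\na\omega\|_{L^2(\cD)}\les\|F\|+\|(f,X)\|_{H^{1/2}}$, since $m_0\le m_j$. This proves (i).

If $m$ has type $(-\frac d2,s-1)$, then $\|T_{\na\omega}A\|_m\le\|\na\omega\|_m^o$. This gives the bound on $\sD_m$ in \eqref{low}. The preceding argument then gives the first bound for weights of type $(0,s-1)$.

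To reach the full range, replace $\omega$ by $\omega-1_{z<0}Ef$ and $\Psi$ by $\Psi+\mu^-1_{z<0}\rot EX$. This reduces matters to $f=X=0$, and changes $F$ by $O(\|(f,X)\|_{m,1/2})$. The solution operator $\mathcal T:\mu^{-1}F\mapsto\na\omega|_\cS$ is bounded and self-adjoint on $L^2(\cS)$, because $A$ is symmetric. The case already proved shows that $\Delta_j\mathcal T\Delta_k$ has norm $O(2^{\sigma(k-j)})$ for each $\sigma\in(0,s-1)$. By self-adjointness its norm is $O(2^{-\sigma|j-k|})$. Since $s-1\ge\frac d2$, summation gives \eqref{low}.
\end{proof}

Combining \eqref{low} and \eqref{trace}, we obtain
\begin{equation}\label{Lbound}
\|L(\eta)f\|_m\les\|f\|_{m,1}\qquad\text{for $m$ of type }(-\tfrac{d+1}2,s-\tfrac32).
\end{equation}

\begin{lemm}\label{lem:besov}
If $\eta\in\cK_0\cap B^{s_c}_{2,1}$, the gravity potential satisfies $\na v\in L^\infty(\cS)$. The bound is uniform over $\cK_0$ if $s>s_c$.
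\end{lemm}
\begin{proof}
We have $|\na v|\les|(\na_xv,\Phi_z)|$. Hence \eqref{trace} and Bernstein's inequality give $\|\na v\|_{L^\infty}\les\|(\na v,\Phi)\|_{(d+1)/2}$. If $\eta\in H^{s_c+1}$, this is finite by \eqref{low} with $s=s_c+1$. Then \eqref{tame} yields, for every $J$,
\[
\|\na v\|_{L^\infty}\les\|\eta\|_{s_c}+C_J\|\na v\|+\|\na v\|_{L^\infty}\sum_{j>J}2^{j(d+1)/2}\|\Delta_jA\|.
\]
By \eqref{compblock} and \eqref{ext}, the last sum is $\les2^{-J}+\sum_k\min(1,2^{k-J})2^{ks_c}\|\Delta_k\eta\|$. So the last term is absorbed for large $J$. For general $\eta$, apply this to $S_n\eta$ with $J$ independent of $n$. The corresponding $P$ converge uniformly, so the gradients of the potentials converge in $L^2$, and the bound passes to the limit.
\end{proof}

\section{Paralinearization and contraction estimates}\label{sec:para}
Fix $\ma,K'>0$. Let $\cK$ be the set of $\eta\in\cK_0\cap H^{s_c+1/2}$ such that $\RT(\eta)\ge\ma$ and, if $\mu^+\ne\mu^-$, the gravity potential satisfies $\|U\|_{L^\infty(\cS)}\le K'$. Estimates are now uniform over $\cK$. In particular they do not involve the $H^{s_c+1/2}$ norm.

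The principal parts of the gravity and capillarity terms will be
\begin{equation}\label{GC}
\cG_jw=\Lambda_j(S_ja\,\Delta_jw)-S_j\mathbf V\cdot\na\Delta_jw,\qquad\cC_jw=-\Lambda_j\dv(S_jY\,\na\Delta_jw),
\end{equation}
where $a=\RT(\eta)$, $\mathbf V=(V^-+V^+)|_{z=0}$ is computed from the gravity potential, and $Y=\Theta'(\na\eta)$.

\subsection{The gravity term}
\begin{prop}\label{prop:grav}
Let $\eta\in\cK$, and let $U$ come from the gravity potential. Then $U(\cdot,z)$ is slow, uniformly in $|z|<h$ and up to $z=0^\pm$, and
\begin{equation}\label{gradU}
\|S_j\na U\|_{L^2_zL^\infty_x}\le o_j2^{j/2}.
\end{equation}
For $m$ of type $(-\frac12,\infty)$,
\begin{equation}\label{para:g}
\sum_jm_j\|\Delta_jL(\eta)\eta-\cG_j\eta\|\le\|\eta\|^o_{m,1}.
\end{equation}
\end{prop}
\begin{proof}
{\bf Step 1.} By \eqref{CR} and Lemma \ref{lem:prod},
\begin{equation}\label{dzU}
\|\na U\|_{m,-1}\les\|U\|_m\qquad\text{for $m$ of type }(1-\tfrac d2,s).
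\end{equation}
Since $\eta\in H^{s_c+1/2}$, \eqref{low} with $s=s_c+\frac12$ shows that $\|U\|_\sigma<\infty$ for all $\sigma<\frac{d+1}2$. With \eqref{dzU}, this qualitative fact gives $L^2$ traces of $U$ at $z=0^\pm$. It also shows that the pair defined below has finite energy.

The jumps $\lb B\rb$ and $\lb V/\mu\rb$ are uniformly bounded. This is assumed if $\mu^+\ne\mu^-$. If $\mu^+=\mu^-$, the transmission conditions give $\lb V\rb=\na\eta/\langle\na\eta\rangle^2$ and $\lb B\rb=|\na\eta|^2/\langle\na\eta\rangle^2$.

{\bf Step 2.} Introduce the good unknowns
\[
\omega=v-T_BE\eta,\qquad\Psi=\Phi-\rot T_VE\eta .
\]
They form a pair with data $f=\eta-T_{\lb B\rb}\eta$ and $X=T_{\lb V/\mu\rb}\eta$. By Step 1, $\|(f,X)\|_{m,1/2}\les\|\eta\|_{m,1/2}$. The field $\bar P=P-\na E\eta$ is bounded and has a fixed compact spectrum in $x$. On $\cS$, \eqref{alg} gives
\[
\na\omega=U+T_PB+\Pi(P,B)+T_B\bar P-T_{\na B}E\eta .
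\]
In the same way, $\rot T_VE\eta$ cancels the terms $T_V\na E\eta$ in Bony's decomposition of $Q(V,P)$, leaving terms $T_{\na V}E\eta$. Lemma \ref{lem:prod}, applied with the slow function $P$, yields
\[
\Delta_j\na\omega=\Delta_jU+\Delta_jB\,S_jP+r_j,\qquad\Delta_j\Psi=\Delta_jU+Q(\Delta_jV,S_jP)+r_j',
\]
where, for $m$ of type $(-\frac d2,\infty)$,
\[
\sum_jm_j\|(r_j,r_j')\|\le\|U\|^o_m+C\cN_m,\qquad\cN_m=\sum_jm_j\|S_j\na U\|_{L^2_zL^\infty_x}\|\Delta_j\eta\|.
\]
By \eqref{alg} we have $D_j=r_j'-A(S_jP)r_j$. Also $\|\Delta_jU\|\les\|\Delta_j\na\omega\|+\|r_j\|$ and $\Delta_0\na\omega=\Delta_0\na v$. We apply \eqref{pair1}, absorb $\|U\|^o_m$, and use the energy estimate for $v$. The result is
\begin{equation}\label{Uest}
\|(U,\na\omega)\|_m\les\|\eta\|_{m,1/2}+\cN_m\qquad\text{for $m$ of type }(0,\infty).
\end{equation}

{\bf Step 3.} Let $m$ be a tent of exponent $\frac{d+1}2$. Then $\|U\|_m<\infty$ by Step 1. Since $\|\Delta_j\eta\|\le o_j2^{-js_c}$, Bernstein's inequality and \eqref{dzU} give
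\[
\cN_m\le\sum_jo_jm_j2^{-j}\sum_{k\le j}2^{(k-j)d/2}\|\Delta_k\na U\|\le\|\na U\|^o_{m,-1}\le\|U\|^o_m .
\]
So $\cN_m$ can be absorbed in \eqref{Uest}. Varying the vertex, we find $\|\Delta_j\na U\|\le o_j2^{-j(d-1)/2}$, which implies \eqref{gradU}. In turn, \eqref{gradU} gives $\cN_m\le\|\eta\|^o_{m,1/2}$ for every weight. Thus, for $m$ of type $(0,\infty)$,
\begin{equation}\label{Uest2}
\|(U,\na\omega)\|_m\les\|\eta\|_{m,1/2},\qquad\sD_m\le\|\eta\|^o_{m,1/2}.
\end{equation}
Tents of exponent $s-\frac12$ in \eqref{Uest2} and \eqref{dzU} give $\|\Delta_jU\|+2^{-j}\|\Delta_j\p_zU\|\le o_j2^{-j(s-1/2)}$. By the one-dimensional trace inequality, $U(\cdot,z)$ is slow.

Finally, $(\Psi_z^-+\Psi_z^+)|_{z=0}=L(\eta)\eta+\dv T_{\mathbf V}\eta$. By \eqref{pair2} and \eqref{Uest2}, the bound \eqref{para:g} holds with $\Lambda_j\Delta_jf-\Delta_j\dv T_{\mathbf V}\eta$ in place of $\cG_j\eta$. The functions $a=1-\lb B\rb$ and $\mathbf V$ are slow. So Lemma \ref{lem:prod} and the bound $\|S_j\dv\mathbf V\|_{L^\infty}\le o_j2^j$ show that the difference of these two expressions satisfies the same estimate.
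\end{proof}

\begin{prop}\label{prop:gdiff}
Let $\eta_1,\eta_2\in\cK$ and $w=\eta_1-\eta_2$. Define $\cG_j$ with $\Lambda_j$ taken from $\eta_1$, and $a,\mathbf V$ taken from $\eta_2$. For $m$ of type $(-\frac{d+1}2,s-\frac32)$,
\begin{equation}\label{diff:g}
\sum_jm_j\big\|\Delta_j\big(L(\eta_1)\eta_1-L(\eta_2)\eta_2\big)-\cG_jw\big\|\le\|w\|^o_{m,1}.
\end{equation}
\end{prop}
\begin{proof}
A dot denotes the difference between the quantities for $\eta_1$ and $\eta_2$, so that $\dot P=\na Ew$. Set
\[
\omega=\dot v-T_{B_2}Ew,\qquad\Psi=\dot\Phi-\rot T_{V_2}Ew .
\]
This is a pair for $\eta_1$ with data $f=w-T_{\lb B_2\rb}w$ and $X=T_{\lb V_2/\mu\rb}w$. By \eqref{alg},
\[
\na\omega=\dot U+\dot BP_1+r,\qquad\Psi=\dot U+Q(\dot V,P_1)+r',
\]
where $r$ and $r'$ are sums of components of $T_{\dot P}U_2$, $\Pi(U_2,\dot P)$ and $T_{\na U_2}Ew$. Hence $\Psi=A(P_1)\na\omega+F$ with $F=r'-A(P_1)r$.

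The weight $(2^{j/2}m_j)$ has type $(-\frac d2,s-1)$, and $U_2$ is slow. Lemma \ref{lem:prod}, \eqref{ext} and \eqref{gradU} therefore give $\|F\|_{m,1/2}\le\|w\|^o_{m,1}$. Then \eqref{low} gives
\[
\|\na\omega\|_{m,1/2}\les\|w\|_{m,1},\qquad\sum_jm_j2^{j/2}\|D_j\|\le\|w\|^o_{m,1}.
\]
We conclude by \eqref{pair2}, as at the end of the previous proof.
\end{proof}

\subsection{The capillarity term}
\begin{prop}\label{prop:cap}
(i) Let $\eta\in\cK_0\cap B^{s_c+1}_{2,1}$. For $m$ of type $(s_c-2,\infty)$,
\begin{equation}\label{para:c}
\sum_jm_j\|\Delta_jL(\eta)H(\eta)-\cC_j\eta\|\le\|\eta\|^o_{m,3}.
\end{equation}

(ii) Let $\eta_1,\eta_2\in\cK_0$, $w=\eta_1-\eta_2$, $\beta=\|(\eta_1,\eta_2)\|_{s_c+1}<\infty$ and $\sigma_0=s_c-\frac94$. Define $\cC_j$ with $\Lambda_j$ taken from $\eta_1$ and $Y=\int_0^1\Theta'(\na\eta_2+\tau\na w)\,d\tau$. Then
\begin{equation}\label{diff:c}
\sum_j2^{j\sigma_0}\big\|\Delta_j\big(L(\eta_1)H(\eta_1)-L(\eta_2)H(\eta_2)\big)-\cC_jw\big\|\le\|w\|^o_{\sigma_0+3}+C\beta\|w\|_{\sigma_0+2}.
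\end{equation}
\end{prop}
\begin{proof}
(i) In this proof $v$ is the potential with jump $H(\eta)$. Put $\beta=\|\eta\|_{s_c+1}$. By Lemma \ref{lem:comp}, $\|H(\eta)\|_{m,1}\les\|\eta\|_{m,3}$, and $\Lambda_j\Delta_jH(\eta)-\cC_j\eta$ satisfies the bound \eqref{para:c}. In view of \eqref{pair2}, \eqref{tame} and \eqref{defect}, it remains to show that $\|T_{\na v}A\|_{m,1/2}\le\|\eta\|^o_{m,3}$.

By \eqref{low},
\begin{equation}\label{vs}
\|\na v\|_{(d-1)/2}\les\|H(\eta)\|_{d/2}\les\beta,
\end{equation}
so that $\|S_j\na v\|_{L^2_zL^\infty_x}\les2^{j/2}\beta$. Estimating the blocks of $A$ in $L^\infty_zL^2_x$, we get
\[
\|T_{\na v}A\|_{m,1/2}\les\beta\big(m_0+\|\eta\|_{m,2}\big)=\sum_k2^{k(s_c+1)}\|\Delta_k\eta\|\Big(m_0+\sum_lm_l4^l\|\Delta_l\eta\|\Big).
\]
We apply $\|\Delta_j\eta\|\le o_j2^{-js_c}$ to the factor with the smaller index. Since $m_l2^{l(2-s_c)}$ increases geometrically,
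\[
\sum_{k\le l}2^{k(s_c+1)}\|\Delta_k\eta\|\le o_l2^l,\qquad m_0+\sum_{l<k}m_l4^l\|\Delta_l\eta\|\le o_km_k2^{k(2-s_c)}.
\]
Both parts of the sum are thus bounded by $\|\eta\|^o_{m,3}$.

(ii) The differences $(v_1-v_2,\Phi_1-\Phi_2)$ form a pair for $\eta_1$ with
\[
f=-\dv(Y\na w),\qquad X=0,\qquad F=(A_1-A_2)\na v_2 .
\]
We apply \eqref{low} at the exponent $\sigma_0+\frac12=\frac d2-\frac34$, which lies in $(-\frac d2,\frac d2)$. Together with \eqref{pair2} and Lemma \ref{lem:prod} for the product $Y\na w$, it bounds the left side of \eqref{diff:c} by
\[
\|w\|^o_{\sigma_0+3}+C\|T_{\na w}Y\|_{\sigma_0+2}+C\|F\|_{\sigma_0+1/2}.
\]
We have $\|S_j\na w\|_{L^\infty}\les2^{j/4}\|w\|_{\sigma_0+2}$ and $\|Y-I\|_{d/2+1}\les\beta$. So the second term is $\les\beta\|w\|_{\sigma_0+2}$. Next, $A_1-A_2$ is a bounded slow function times $\na Ew$. Hence
\[
\sum_j2^{j(d/2-1/4)}\|\Delta_j(A_1-A_2)\|_{L^\infty_zL^2_x}\les\|w\|_{\sigma_0+2}.
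\]
The product law \eqref{law} and \eqref{vs} now give $\|F\|_{\sigma_0+1/2}\les\beta\|w\|_{\sigma_0+2}$.
\end{proof}

\section{Uniform {\it a priori} estimates}\label{sec:apriori}
Set $\nu_j=2^j+\s8^j$. Let $c>0$ be the constant of Lemma \ref{lem:gard}, which depends only on $\cK$. In this section $T\le1$, and all constants are independent of $\s\in[0,1]$.

\begin{prop}\label{prop:apriori}
Let $\eta\in C([0,T];H^{s_c+4})$ solve \eqref{evol}, with $\eta(0)\in H^\infty$ and $\eta(t)\in\cK$ for all $t$. For $m$ of type $(s_c-2,\infty)$, $M\ge0$ and $t\le T$,
\begin{gather}
\|\eta(t)\|_m+c\int_0^t\sum_jm_j\nu_j\|\Delta_j\eta\|\,dt'\le\|\eta(0)\|_m+Ctm_0,\label{ap1}\\
\sum_jm_j(1+t\nu_j)^M\|\Delta_j\eta(t)\|\le C_M\big(\|\eta(0)\|_m+m_0\big).\label{ap2}
\end{gather}
\end{prop}
\begin{proof}
Apply $\Delta_j$ to \eqref{evol} and test with $\Delta_j\eta$. We use Lemma \ref{lem:gard} for the principal part, and \eqref{para:g} and \eqref{para:c} for the errors. By \eqref{absorb} and the bound on $\|\eta\|$,
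\begin{equation}\label{ap0}
\sum_jm_j\Big(\frac d{dt}\|\Delta_j\eta\|+c\nu_j\|\Delta_j\eta\|\Big)\le Cm_0,
\end{equation}
provided that $\|\eta\|_{m,3}<\infty$. This is the case if $m_j$ is replaced by $\min(m_j,m_n2^{s_c(j-n)})$ for $j>n$. Integrating and letting $n\to\infty$ gives \eqref{ap1}. In particular $\eta$ is bounded in every $H^k$.

The weights $m_j(1+\gamma t\nu_j)^M$ have type $(s_c-2,\infty)$ uniformly in $t$ and $\s$. If $\gamma M\le c$, their time derivative is absorbed by the dissipation in \eqref{ap0}. This proves \eqref{ap2}.
\end{proof}

\begin{prop}\label{prop:diff}
Let $\eta_1,\eta_2$ be stable solutions on $[0,T]$ that lie in $\cK$ for a.e.\ $t$, and let $w=\eta_1-\eta_2$.

(i) If both have surface tension $\s$, then
\begin{equation}\label{d1}
\|w(t)\|_{\sigma_0}\le\|w(0)\|_{\sigma_0}\exp\Big(C+C\big\|\sqrt\s\,(\eta_1,\eta_2)\big\|^2_{L^2([0,T];H^{s_c+3/2})}\Big).
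\end{equation}

(ii) Suppose that $\eta_1$ has surface tension $\s$, that $\eta_2$ has none, and that both belong to $C((0,T];H^\infty)$. For $m$ of type $(-1,s-\frac32)$ and a.e.\ $t$,
\begin{equation}\label{d2}
\sum_jm_j\Big(\frac d{dt}\|\Delta_jw\|+c2^j\|\Delta_jw\|\Big)\le C\|w\|_m+C\s\|\eta_1\|_{m,3}.
\end{equation}
\end{prop}
\begin{proof}
(i) Lemma \ref{lem:gard}, \eqref{diff:g}, \eqref{diff:c} and \eqref{absorb} give
\[
\frac d{dt}\|w\|_{\sigma_0}+c\s\|w\|_{\sigma_0+3}\le C\|w\|_{\sigma_0}+C\s\beta\|w\|_{\sigma_0+2},
\]
where the terms containing $\s$ are absent if $\s=0$. By interpolation and Young's inequality, the last term is at most $c\s\|w\|_{\sigma_0+3}+C\s\beta^3\|w\|_{\sigma_0}$. Also $\|\eta_i\|_{s_c+1}^3\les\|\eta_i\|_{H^{s_c}}\|\eta_i\|^2_{H^{s_c+3/2}}$. Gr\"onwall's lemma gives \eqref{d1}.

(ii) We use Lemma \ref{lem:gard} and \eqref{diff:g}, and treat the capillarity term as a source. By \eqref{Lbound} and Lemma \ref{lem:comp}, $\|L(\eta_1)H(\eta_1)\|_m\les\|\eta_1\|_{m,3}$.
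\end{proof}

\section{Stability of the Rayleigh--Taylor condition}\label{sec:RT}
Admissibility is not an open condition in $H^{s_c}$. However, it survives mollification at a small scale, followed by a small perturbation concentrated at that scale. In this section $s=s_c$.

\begin{prop}\label{prop:RT}
Let $\eta_0\in\cK_0$ satisfy $\RT(\eta_0)\ge2\ma>0$, and suppose that its gravity potential satisfies $\na v_0\in L^\infty(\cS)$. There are $\delta,N_0,K'>0$, depending only on $\cK_0$, $\ma$ and $\|\na v_0\|_{L^\infty}$, with the following property. If $\eta\in\cK_0$ and
\begin{equation}\label{close}
2^{3N/4}\|\eta-\eta_0\|_{s_c-3/4}+2^{-N}\|\eta\|_{s_c+1}\le\delta\qquad\text{for some }N\ge N_0,
\end{equation}
then $\RT(\eta)\ge\ma$, and the gravity potential of $\eta$ satisfies $\|U\|_{L^\infty(\cS)}\le K'$.
\end{prop}
\begin{proof}
Let $W=(\na_xv,\Phi_z)$ for the gravity potential of $\eta$, and let $W_0$ be the same quantity for $\eta_0$. Both $\na v$ and $U$ are linear in $W$, with coefficients smooth in $P$. By Lemma \ref{lem:besov}, $\|W\|_{L^\infty}$ is finite. For $m$ of type $(0,\infty)$, \eqref{tame} and \eqref{P} give
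\begin{equation}\label{high}
\|(\na v,\Phi)\|_m\les(1+\|W\|_{L^\infty})(\|\eta\|_{m,1/2}+m_0).
\end{equation}
The same estimate holds for $\eta_0$. Using it with tents of exponent $\frac{d+1}2$, and then \eqref{trace}, we see that $W_0(\cdot,z)$ is slow. By Lemma \ref{lem:comp}, so is $\na v_0(\cdot,z)$.

The differences $(v-v_0,\Phi-\Phi_0)$ form a pair for $\eta$ with data $(\eta-\eta_0,0)$ and $F=(A-A_0)\na v_0$. This $F$ is a bounded slow function times $\na E(\eta-\eta_0)$. Hence \eqref{low}, at the exponent $\frac d2-\frac14$, gives
\[
\|(\na v-\na v_0,\Phi-\Phi_0)\|_{d/2-1/4}\les\|\eta-\eta_0\|_{s_c-3/4}.
\]
We use this for the blocks $j\le N$, and \eqref{high} with $m_j=2^{j(d+3)/2}$ for the blocks $j>N$. By \eqref{trace} and Bernstein's inequality,
\[
\|W-S_NW_0\|_{L^\infty}\les2^{3N/4}\|\eta-\eta_0\|_{s_c-3/4}+2^{-N}(1+\|W\|_{L^\infty})(\|\eta\|_{s_c+1}+1).
\]
The right side is $\les(\delta+2^{-N})(1+\|W\|_{L^\infty})$. For small $\delta$ and large $N_0$ it follows that $\|W\|_{L^\infty}\les1+\|W_0\|_{L^\infty}$, which determines $K'$. The same splitting of frequencies applies to $\na\eta$, so
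\[
\|(\na\eta,W)-S_N(\na\eta_0,W_0)\|_{L^\infty}\les\delta+2^{-N}.
\]
By \eqref{RT}, $\RT(\eta)$ is a smooth function of $\na\eta$ and $W^\pm|_{z=0}$. Lemma \ref{lem:comp} now yields
\[
\RT(\eta)\ge S_N\RT(\eta_0)-C\delta-o_N\ge2\ma-C\delta-o_N .
\]
This is at least $\ma$ for small $\delta$ and large $N_0$.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}
For $\sigma\in[s_c,s]$ define the frequency envelope
\[
c^\sigma_j=2^{-j/4}+\sum_k2^{-|j-k|/4}2^{k\sigma}\|\Delta_k\eta_0\|,\qquad c_j=c_j^{s_c}.
\]
These sequences belong to $\ell^2$. Choose $h\le1$ with $\pm(b^\pm-\eta_0)\ge5h$. Then choose $J$ so large that $\bar\eta=S_J\eta_0$ satisfies $\|\bar\eta-\eta_0\|_{L^\infty}\le h$, and $c_j\le c_*h/4$ for $j\ge J$. Define $\cK_0$ with the exponent $s_c$ and
\[
\kappa_j=2c_j,\qquad K=2+\sup_{n,N}\|S_NS_n\na\eta_0\|_{L^\infty}.
\]
Then $\eta_0\in\cK_0$. If $\mu^+=\mu^-$, take $\ma=\langle K\rangle^{-2}$. If $\mu^+\ne\mu^-$, condition (b) and interior estimates show that $\na v_0\in L^\infty(\cS)$. In that case take $\ma>0$ with $\RT(\eta_0)\ge2\ma$, and take $\delta,N_0,K'$ from Proposition \ref{prop:RT}. This fixes $\cK$.

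\begin{prop}\label{prop:exist}
There is $T_0\in(0,1]$ such that, for every $\s\in[0,1]$, there is a stable solution $\eta^\s$ on $[0,T_0]$ with datum $\eta_0$. It lies in $\cK$ for $t>0$, and for every $M$,
\begin{equation}\label{env}
\sup_{t\le T_0}(1+t\nu_j)^M\|\Delta_j\eta^\s(t)\|+\nu_j\int_0^{T_0}\|\Delta_j\eta^\s\|\,dt\le C_Mc^s_j2^{-js}.
\end{equation}
Stable solutions are unique on any time interval.
\end{prop}
\begin{proof}
Let $n\ge n_0\geq J$, and let $\eta$ be the solution with datum $S_n\eta_0$ given by Theorem A in $H^{s_c+5}$. Suppose that on an interval $[0,T]$, with $T\le T_0$, it satisfies \eqref{K0} and, if $\mu^+\ne\mu^-$, also \eqref{close}. Then $\eta(t)\in\cK$ on $[0,T]$. We show that these conditions hold with a margin if $T_0$ is small and $n_0$ is large, independently of $\s$. The same computations verify them at $t=0$ without any assumption.

{\bf Step 1: dyadic bounds.} We use Proposition \ref{prop:apriori} with tents of exponent $s_c$, for which $m_0=2^{-j/4}$. If $CT_0\le1$, we obtain
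\begin{equation}\label{b1}
2^{js_c}\|\Delta_j\eta(t)\|\le c_j,\qquad2^{js_c}\|\Delta_j\eta(t)\|\les c_j(1+t\nu_j)^{-2}.
\end{equation}
This improves the third condition in \eqref{K0}.

Fix $t\le T$, and let $N$ be the largest integer such that $N\le n$ and $t\nu_N\le1$. By the choice of $T_0$ and $n_0$, we can make $N$ as large as we wish. We claim that
\begin{equation}\label{b2}
\|\eta(t)\|_{s_c+1}\le o_N2^N.
\end{equation}
If $N=n$, this follows from \eqref{ap1} with $m_j=2^{j(s_c+1)}$. If $N<n$, then $t\nu_j\ge2^{j-N-1}$ for $j>N$, and it follows from \eqref{b1}.

Next, \eqref{para:g} and \eqref{para:c} give
\[
\cE:=\sum_j2^{j(s_c-3/4)}\|(\p_t-S_j\mathbf V\cdot\na)\Delta_j\eta\|\les\sum_j2^{j(s_c-3/4)}\nu_j\|\Delta_j\eta\|.
\]
Since $t\nu_j\le2^{j-N}$ for $j\le N$, \eqref{b1} implies
\begin{equation}\label{b3}
\int_0^t\cE\,dt'\les\sum_j2^{-3j/4}c_j\min(1,t\nu_j)\le o_N2^{-3N/4}.
\end{equation}
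For $j<J$ we have $\Delta_j\eta(0)=\Delta_j\bar\eta$ and $\|S_j\mathbf V\|_{L^\infty}\le C$. So \eqref{b3} shows that $\|\Delta_j(\eta(t)-\bar\eta)\|\les t+2^{-3N/4}$. For $j\ge J$, \eqref{b1} gives $2^{js_c}\|\Delta_j(\eta-\bar\eta)\|\le2c_j\le c_*h/2$. This improves the first condition in \eqref{K0}.

{\bf Step 2: the slope.} Keep $N$ fixed on $[0,t]$. For $1\le i\le d$,
\begin{align*}
(\p_t-S_N\mathbf V\cdot\na)S_N\p_i\eta=\sum_{j\le N}\Big\{&\p_i\big[(\p_t-S_j\mathbf V\cdot\na)\Delta_j\eta\big]+\p_iS_j\mathbf V\cdot\na\Delta_j\eta\\
&+(S_j-S_N)\mathbf V\cdot\na\Delta_j\p_i\eta\Big\}.
\end{align*}
The function in square brackets has spectrum in $|\xi|\le2^{j+2}$. Since $\mathbf V$ is slow, $\|(S_j-S_N)\mathbf V\|_{L^\infty}\les N-j$. By Bernstein's inequality, the right side is bounded in $L^\infty$ by
\[
C2^{3N/4}\cE+C\sum_{j\le N}(1+N-j)2^jc_j\le C2^{3N/4}\cE+o_N2^N.
\]
We integrate along characteristics, using \eqref{b3} and $t2^N\le1$. The blocks $j>N$ are controlled by \eqref{b2}. We obtain
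\[
\|\na\eta(t)\|_{L^\infty}\le\|S_NS_n\na\eta_0\|_{L^\infty}+o_N\le K-1 .
\]
This improves the second condition in \eqref{K0}. No bound on $\|\mathbf V\|_{L^\infty}$ was used.

{\bf Step 3: the Rayleigh--Taylor condition.} If $\mu^+\ne\mu^-$, then $\mathbf V$ is bounded on $\cK$. Hence $\|\p_t\eta\|_{s_c-3/4}$ satisfies the same bounds as $\cE$. Also $\|S_n\eta_0-\eta_0\|_{s_c-3/4}\le o_n2^{-3n/4}$, and $N\le n$. Therefore
\[
\|\eta(t)-\eta_0\|_{s_c-3/4}\le o_N2^{-3N/4}.
\]
Together with \eqref{b2}, this gives \eqref{close} with $\delta/2$ in place of $\delta$.

{\bf Step 4: existence.} All the conditions persist for a short time once they hold with a margin, because $\eta$ is continuous in $H^{s_c+4}$ and $c_j\ge2^{-j/4}$. For fixed $n$, \eqref{ap1} bounds the $H^{s_c+5}$ norm, so Theorem A can be reapplied with a fixed time step. Thus the solution, now denoted by $\eta^{(n)}$, exists on $[0,T_0]$ and stays in $\cK$. It satisfies \eqref{env}, by Proposition \ref{prop:apriori} with tents of exponent $s$. Multiplying the two bounds in \eqref{env} and summing over $j$ gives \eqref{main:bound} on $[0,T_0]$.

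By \eqref{d1}, the sequence $\eta^{(n)}$ is Cauchy in $C([0,T_0];B^{\sigma_0}_{2,1})$. By \eqref{env} it converges in $Z^s_{T_0}$, and in $C([t_0,T_0];H^k)$ for all $t_0>0$ and all $k$. For $t>0$, the energy estimate then shows that the gradients of the potentials converge in $L^2(\cD)$, and their fluxes in $H^{-1/2}$. So the limit $\eta^\s$ solves \eqref{evol}, lies in $\cK$ for $t>0$, and satisfies \eqref{ap1}, \eqref{env} and \eqref{main:bound}.

{\bf Step 5: uniqueness.} The trajectory of a stable solution is compact in $H^{s_c}$. So it satisfies the third condition in \eqref{K0}, with $s=s_c$, for some null sequence. Suppose that two stable solutions agree at a time $t_1$. Choosing $\bar\eta$ close to their common value, we find a class $\cK$ that contains both of them for a.e.\ $t$ near $t_1$. By \eqref{d1} they agree for a short time after $t_1$. Uniqueness follows by continuity in time.
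\end{proof}

\begin{prop}\label{prop:conv}
Assertions (ii) and (iii) of Theorem \ref{theo:main} hold for $T=T_0$.
\end{prop}
\begin{proof}
Let $w=\eta^\s-\eta^0$. By \eqref{env}, for $t>0$ both solutions lie in a class $\cK$ with exponent $\max(s_c,s-\frac18)$. Since $s\ge\frac32$, the tent $m$ of exponent $s-2$ and vertex $j$ is allowed in \eqref{d2} for this class. By \eqref{env},
\[
\int_0^{T_0}\|\eta^\s\|_{m,3}\,dt\les\sum_k2^{-|j-k|/4}c_k^s=:\tilde c_j,
\]
and $(\tilde c_j)\in\ell^2$. We apply Gr\"onwall's lemma to \eqref{d2} when $\s4^j\le1$, and use \eqref{env} directly when $\s4^j>1$. This gives
\[
\sup_{t\le T_0}\|\Delta_jw\|+2^j\int_0^{T_0}\|\Delta_jw\|\,dt\les\min(1,\s4^j)\,\tilde c_j2^{-js}.
\]
Consequently
\[
\s^{-2\theta}\|w\|^2_{Z^{s-2\theta}_{T_0}}\les\sum_j\Big(\frac{\min(1,\s4^j)}{(\s4^j)^\theta}\Big)^2\tilde c_j^{\,2}.
\]
The fraction is at most $1$. If $\theta<1$, it tends to $0$ with $\s$ for each $j$. Assertion (ii) follows by dominated convergence.

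On $[t_0/2,T_0]$ the solutions are bounded in every $H^k$, uniformly in $\s$. There the exponent of $\cK$ may be taken as large as we wish, and $\|\eta^\s\|_{m,3}\les m_0$. We use \eqref{d2} with
\[
m_j(t)=2^{-3j/4}\big(1+\gamma(t-t_0/2)2^j\big)^M,\qquad\gamma M\le c .
\]
By (ii), $\|w(t_0/2)\|_{-3/4}\les\|w(t_0/2)\|_{H^{s-2}}\les\s$. Gr\"onwall's lemma gives $\|w(t)\|_{m(t)}\les\s$. Since $M$ is arbitrary, (iii) follows.
\end{proof}

If $s>s_c$, the null sequences of the classes used above are at most $C2^{-\gamma j}$, with $C,\gamma>0$ depending only on $s$ and $R$. Lemma \ref{lem:besov} then bounds $\|\na v_0\|_{L^\infty}$ in terms of $s$, $R$ and $h$. This proves the last sentence of Theorem \ref{theo:main}.

\begin{proof}[End of the proof of Theorem \ref{theo:main}]
Let $T_0<T<T^*$. We first show that $\eta^0\in C([T_0,T];H^\infty)$. By Theorem A, \eqref{ap1} and uniqueness, this regularity extends a little beyond any time at which $\eta^0\in H^\infty$. Suppose that it holds on $[T_0,t_1)$, with $t_1\le T$. As in Step 5 above, $\eta^0(t)$ lies in a single class $\cK$ for $t$ near $t_1$. So \eqref{ap1} bounds all its norms up to $t_1$, and the claim follows.

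Fix $k_0=s_c+5$. By \eqref{low} and \eqref{trace}, applied to differences as in Section \ref{sec:RT}, $\RT$ is continuous from $H^{k_0}$ to $L^\infty$. Theorem A therefore provides $\delta',\tau>0$ with the following property. For every $t_1\in[T_0,T]$ and every $\s$, a datum that is $\delta'$-close to $\eta^0(t_1)$ in $H^{k_0}$ has a solution on $[t_1,t_1+\tau]$, with uniform bounds. By the equation, these solutions are equicontinuous in $H^{s_c}$. After decreasing $\delta'$ and $\tau$, Lemma \ref{lem:besov} shows that they stay in a class $\cK$ that depends only on $t_1$.

Suppose that $\eta^\s(t_1)-\eta^0(t_1)=O(\s)$ in every $H^k$. For small $\s$, the solution $\eta^\s$ then extends to $[t_1,t_1+\tau]$. By \eqref{ap1} it is bounded there in every $H^k$. So \eqref{d2} applies with arbitrarily large exponent, and it gives $\eta^\s-\eta^0=O(\s)$ in every $H^k$ on that interval. The hypothesis holds at $t_1=T_0$ by Proposition \ref{prop:conv}. After finitely many steps, $\eta^\s-\eta^0=O(\s)$ in $C([T_0,T];H^k)$ for all $k$. This extends (i), (ii) and (iii) to $[0,T]$.
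\end{proof}

\section{Proof of Theorem \ref{theo:sharp}}\label{sec:sharp}
We may assume that $T\le T_0$. Let $w=\eta^\s-\eta^0$.

(i) Suppose that $e(\s)=o(\s)$ along a sequence. Interpolating with Theorem \ref{theo:main}\,(iii), we see that $w=o(\s)$ in $C([t_0,T];H^k)$ for all $t_0>0$ and all $k$. By \eqref{diff:g} with a large exponent, $L(\eta^\s)\eta^\s-L(\eta^0)\eta^0=o(\s)$ in $L^2$, uniformly on $[t_0,T]$. We divide the equation for $w$ by $\s$ and pass to the limit in distributions. This gives $L(\eta^0)H(\eta^0)=0$ for $0<t<T$.

Now $(L(\eta)f,f)_{L^2}=\sum_\pm\int_{\Omega^\pm}|\na q^\pm|^2/\mu^\pm$. So $H(\eta^0(t))$ is constant, and hence zero. Testing with $\eta^0$ gives $\int|\na\eta^0|^2/\langle\na\eta^0\rangle\,dx=0$. Thus $\eta^0(t)=0$ for $0<t<T$, and therefore $\eta_0=0$.

(ii) Suppose that $\eta_0\in H^s$ with $s_c\le s<\sigma+2\theta$. Put
\[
\gamma=\min\big(\tfrac18,\tfrac12(\sigma+2\theta-s)\big),\qquad\alpha_j=2^{js}\|\Delta_j\eta_0\|.
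\]
It suffices to prove that $\alpha_j\les2^{-\gamma j}$. Indeed, then $\eta_0\in H^{s+\gamma/2}$, and iteration gives the result.

For $\ell\ge1$ and large $j$, take $t=(\ell j2^j)^{-1}$ and $\s=\ell^2j4^{-j}$. At this time, the $j$-th block has been damped in $\eta^\s$ but has hardly changed in $\eta^0$. Precisely, $t\nu_j\ge\ell$, so \eqref{env} gives
\[
2^{js}\|\Delta_j\eta^\s(t)\|\les\ell^{-1}c_j^s .
\]
On the other hand, we use \eqref{para:g} with the tent of exponent $s-1$, together with \eqref{ap1} and $\|S_j\mathbf V\|_{L^\infty}\les j$. They give $2^{js}\|\Delta_j\p_t\eta^0\|\les j2^jc^s_j$, whence
\[
2^{js}\|\Delta_j(\eta^0(t)-\eta_0)\|\les\ell^{-1}c^s_j .
\]
By assumption, $\|\Delta_jw(t)\|\les2^{-j\sigma}\s^\theta$. Adding the three bounds, we obtain
\[
\alpha_j\le C\ell^{-1}c_j^s+C_\ell2^{-\gamma j},
\]
with $C$ independent of $\ell$. After increasing $C_\ell$, this holds for all $j$.

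Let $A_n=\sup_j2^{\gamma\min(j,n)}\alpha_j$, which is finite. Since $\gamma\le\frac18$, the definition of $c_j^s$ gives $2^{\gamma\min(j,n)}c^s_j\les1+A_n$. Thus $A_n\le C\ell^{-1}(1+A_n)+C_\ell$. For large $\ell$ this bounds $A_n$ independently of $n$, as required.\qed

\appendix
\section{Paradifferential calculus}\label{app}
The lemmas below adapt standard arguments of Bony and Meyer to slow coefficients; see \cite[Chapter 2]{BCD}. The first two are deduced from inequalities between block norms with nonnegative coefficients. By Minkowski's inequality they also hold with $L^p_zL^2_x$ in place of $L^2_x$, if the hypotheses on $a(\cdot,z)$ are uniform in $z$. We also use the classical product law
\begin{equation}\label{law}
\|au\|_{\alpha+\alpha'-d/2}\les\|a\|_\alpha\|u\|_{\alpha'}\qquad(\alpha,\alpha'\le\tfrac d2,\ \alpha+\alpha'>0).
\end{equation}
For the same reason, it holds when the blocks of $a$ are measured in $L^\infty_zL^2_x$ and those of $u$ and $au$ in $L^2(\cS)$.

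\begin{lemm}\label{lem:prod}
Let $a$ be slow. For $m$ of type $(-\frac d2,\infty)$,
\[
\sum_jm_j\|\Delta_jT_au-S_ja\,\Delta_ju\|+\|\Pi(a,u)\|_m\le\|u\|^o_m .
\]
For $m$ of type $(-\frac d2,s-1)$ we also have $\|T_ua\|_m\le\|u\|^o_m$. If in addition $a$ is bounded, then $\|au\|_m\les\|u\|_m$ for these weights.
\end{lemm}
\begin{proof}
The commutator $[\Delta_j,g]$ has norm $O(2^{-j}\|\na g\|_{L^\infty})$ on $L^2$. This and Bernstein's inequality give
\begin{gather*}
\|\Delta_jT_au-S_ja\,\Delta_ju\|\le o_j\sum_{|k-j|\le2}\|\Delta_ku\|,\\
\|\Delta_j\Pi(a,u)\|\le\sum_{k\ge j-5}o_k2^{(j-k)d/2}\|\Delta_ku\|,\qquad\|\Delta_jT_ua\|\le o_j\sum_{k\le j}2^{(k-j)(s-1)}\|\Delta_ku\|.
\end{gather*}
Multiply by $m_j$ and sum over $j$.
\end{proof}

\begin{lemm}\label{lem:comp}
Let $a$ be bounded and slow, possibly vector valued, and let $F$ be smooth. Then $F(a)$ is slow and $\|S_jF(a)-F(S_ja)\|_{L^\infty}\le o_j$. If $a$ is scalar, then $S_ja\ge\operatorname{ess\,inf}a-o_j$. If $a\in L^2$, $F(0)=0$ and $m$ has type $(0,\infty)$, then
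\[
\sum_jm_j\|\Delta_jF(a)-F'(S_ja)\Delta_ja\|\le\|a\|^o_m,\qquad\|F(a)\|_m\les\|a\|_m .
\]
\end{lemm}
\begin{proof}
For every $x_0$,
\[
\int2^{jd}\langle2^j(x-x_0)\rangle^{-d-2}|a(x)-S_ja(x_0)|\,dx\les2^{jd/2}\|a-S_ja\|+2^{-j}\|\na S_ja\|_{L^\infty}\le o_j .
\]
This proves the two pointwise assertions. For the others we may assume that $a\in L^2$ and $F(0)=0$. They follow from the estimate
\begin{equation}\label{compblock}
\|\Delta_jF(a)-F'(S_ja)\Delta_ja\|\le\sum_ko_k2^{-M(j-k)_+}\|\Delta_ka\|,
\end{equation}
which holds for every $M$. To prove it, write
\[
F(a)=\sum_{k\ge0}g_k\Delta_ka,\qquad g_k=\int_0^1F'(S_{k-1}a+\tau\Delta_ka)\,d\tau,\qquad S_{-1}=0.
\]
We have $\|\na^\ell g_k\|_{L^\infty}\le o_k2^{k\ell}$ for $\ell\ge1$, and $\|g_k-F'(S_ja)\|_{L^\infty}\le o_j$ for $|k-j|\le1$. It remains to bound $[\Delta_j,g_k]\Delta_ka$. For $|k-j|\le4$ we use the commutator estimate. For $|k-j|>4$, only $g_k-S_{\max(j,k)-3}g_k$ contributes, and its $L^\infty$ norm is at most $o_k2^{-M(j-k)_+}$.
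\end{proof}

\begin{lemm}[G\aa rding's inequality]\label{lem:gard}
In \eqref{GC}, let $\mathbf V$ be slow, and let $\na\eta$, $a$ and $Y$ be bounded and slow. Assume that $a$ and the symmetric matrix $Y$ are bounded below by a positive constant. Then there is $c>0$ such that, for all $\s\ge0$,
\[
(\cG_jw+\s\cC_jw,\Delta_jw)_{L^2}\ge(2c-o_j)(2^j+\s8^j)\|\Delta_jw\|^2.
\]
\end{lemm}
\begin{proof}
The transport term contributes $\frac12\int\dv S_j\mathbf V\,|\Delta_jw|^2$, which is at most $o_j2^j\|\Delta_jw\|^2$ in absolute value.

Let $p=(\na\eta,a,Y)$. Consider operators with symbols $\sigma(S_jp(x),2^{-j}\xi)$, where $\sigma$ is smooth and compactly supported in $\xi$. Their kernels have the form $2^{jd}k(S_jp(x),2^j(x-x'))$, with $k$ rapidly decreasing in its second argument. We have $|S_jp(x)-S_jp(x')|\le o_j2^j|x-x'|$. By Schur's test, products and adjoints of such operators are given by products and conjugates of their symbols, up to errors of norm $o_j$.

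Thus, up to such errors, $2^{-j}\Lambda_j(S_ja\,\cdot)$ and $-8^{-j}\Lambda_j\dv(S_jY\na\,\cdot)$ act on $\Delta_jw$ through the real symbols
\[
2^{-j}\lambda(S_j\na\eta,\xi)\,S_ja\qquad\text{and}\qquad8^{-j}\lambda(S_j\na\eta,\xi)\,\xi\cdot S_jY\xi .
\]
Since $\lambda(p,\xi)\ge|\xi|$, Lemma \ref{lem:comp} shows that both are at least some $3c>0$ near the spectrum of $\Delta_jw$, for large $j$. On that spectrum each can be written as $2c+\sigma^2$, with a real symbol $\sigma$ of the above kind. The operator with symbol $\sigma^2$ is nonnegative up to an error $o_j$. The finitely many remaining $j$ are covered by enlarging $o_j$.
\end{proof}

\end{document}
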